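\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,url,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\QH}{\boldsymbol {G\,(\mathbb{H})}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title[A short proof of the quaternionic contact local sphere theorem]
{A short proof of the local sphere theorem for quaternionic contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Ivanov and Vassilev that the
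quaternionic contact conformal curvature is a conformal invariant which
vanishes exactly on the manifolds locally equivalent to the quaternionic
Heisenberg group. The Biquard connection is completed to a matrix of
quaternion valued 1-forms whose curvature has the symmetries of a Riemannian
curvature tensor. The integrability conditions then reduce to one contraction
of the second Bianchi identity. The argument is the same in all dimensions,
including seven. It uses no representation theory, no general theory of
parabolic geometries, and no explicit formula for the conformal change of the
curvature.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The boundary of the quaternionic hyperbolic space is the model for a class of
geometries introduced by Biquard \cite{Biq} under the name of quaternionic
contact (qc) structures. Such a structure on a manifold $M$ of dimension $4n+3$
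is a distribution $H$ of rank $4n$ defined locally by a triple of 1-forms
$\eta=(\eta_1,\eta_2,\eta_3)$ such that $d\eta_s=2g(I_s\cdot,\cdot)$ on $H$,
where $g$ is a metric and $I_1,I_2,I_3$ is a quaternionic triple of complex
structures on $H$. One may replace $\eta$ by $\bar\eta=\mu\Psi\eta$, where $\mu$
is a positive function and $\Psi$ is an $SO(3)$-valued function. These changes,
and the diffeomorphisms inducing them, are called \emph{qc conformal}. Each
choice of $g$ determines a linear connection, the Biquard connection.

The two basic examples are the 3-Sasakian sphere $S^{4n+3}$ and the quaternionic
Heisenberg group $\QH$. In order to recognize them locally, Ivanov and Vassilev
\cite{IV} built from the curvature and the torsion of the Biquard connection a
tensor $W^{qc}$, the \emph{qc conformal curvature}, recalled in
Definition~\ref{d:W}. It has since been applied to qc Einstein manifolds
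\cite{IMV2} and to the qc Yamabe problem \cite{IP}. Our purpose is to give a
short proof of their two main results, for every $n\geq 1$.

\begin{thrm}[\cite{IV}]\label{main1}
If $\bar\eta=\mu\Psi\eta$ is a qc conformal change of a qc structure, then
$W^{qc}_{\bar\eta}=W^{qc}_{\eta}$.
\end{thrm}

\begin{thrm}[\cite{IV}]\label{main2}
A qc manifold of dimension $4n+3$ satisfies $W^{qc}=0$ if and only if each of
its points has a neighborhood which is qc conformal to an open subset of $\QH$
with the standard qc structure.
\end{thrm}

The Cayley transform maps the sphere minus an arbitrary point qc conformally onto
$\QH$, see \cite[Section 5.2]{IMV}. Hence Theorem~\ref{main2} can be restated as
a local sphere theorem.

\begin{cor}[\cite{IV}]\label{main3}
The qc manifolds with $W^{qc}=0$ are exactly those which are locally qc conformal
to the 3-Sasakian sphere.
\end{cor}

We know of three earlier approaches. In \cite{IV}, Theorem~\ref{main1} is derived
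from a computer-assisted formula for the conformal change of the curvature, and
Theorem~\ref{main2} is proved by checking six families of integrability
conditions of a nonlinear overdetermined system for the conformal factor. Alt
\cite{Alt} identified $W^{qc}$ with the harmonic curvature of the associated
parabolic geometry. His proof rests on the existence and uniqueness of normal
Cartan connections, on the theory of Weyl structures (see \cite{CS} for both),
and on Kostant's theorem \cite{Kos}. Minchev and Slov\'ak \cite{MS} constructed
the Cartan connection by the method of equivalence and determined all components
of its curvature together with their differential relations. They refer to
\cite{Alt} for the link with $W^{qc}$.

Our proof has three steps.
\begin{enumerate}[1.]
\item We place the Biquard connection in a $3\times3$ block matrix $\phi$ of
1-forms on $M$, chosen so that the first column of the curvature
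$\Omega=d\phi+\phi\wedge\phi$ is zero (Proposition~\ref{p:phi}).
\item Differentiating this condition shows that $\Omega$ defines a 4-tensor $K$
on the whole tangent bundle with the symmetries of a Riemannian curvature tensor
(Theorem~\ref{t:bianchi}). The restriction of $K$ to $H$ is $W^{qc}$. It follows
that $W^{qc}$ is the completely trace-free part of the horizontal Biquard
curvature, and this gives Theorem~\ref{main1}.
\item The symmetries of $K$ reduce a trace of the second Bianchi identity to the
one-line formula \eqref{e:key}. If $W^{qc}=0$, two applications of this formula
show that the central block of $\Omega$ vanishes, and $\Omega=0$ follows.
Integration of $\phi$ produces the map to $\QH$.
\end{enumerate}
The only facts from qc geometry which we use without proof are the existence of
the Biquard connection and the description of its torsion, from
\cite{Biq,D,IMV}. They are stated in Section~\ref{s:review}. No result of
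\cite{IV,Alt,MS} is used.

\begin{rmrk}
Proving flatness by means of a Cartan connection is a classical method; see
\cite{ChM} and, for a fixed contact form, \cite{W} in the CR case. The matrix
$\phi$ is modeled on the Weyl form of \cite{Alt} and the coframe of \cite{MS}.
That the canonical Cartan connection has no curvature in the first column is
known, and the algebraic form of its other components can be found in \cite{MS}.
A curvature component of hyperk\"ahler type is also isolated by Conti \cite{Con}.
What appears to be new is the direct route to these facts through
Lemma~\ref{l:eta} and the tensor $K$, and the use of \eqref{e:key} in place of
Kostant's theorem and of the case by case verification in \cite{IV}.
\end{rmrk}

\textbf{Organization of the paper.} Section~\ref{s:review} recalls the Biquard
connection and writes it in quaternionic notation. In Section~\ref{s:bianchi} we
construct $\phi$ and derive its Bianchi identities. Theorems~\ref{main1} and
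\ref{main2} are proved in Sections~\ref{s:inv} and \ref{s:flat}.

\begin{conv}
All objects are smooth, and the following rules are in force.
\begin{enumerate}[a)]
\item The vectors $X,Y,Z,U$ are horizontal, that is, they lie in $H$. The vectors
$A,B,C,D$ are arbitrary.
\item $e_1,\dots,e_{4n}$ is an orthonormal basis of $H$. A term containing $e_a$
twice is summed over $a$. In such a sum we may replace $e_a$ by $I_se_a$.
\item $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The indices $s,t$ run over
$1,2,3$, and $r$ runs over $0,1,2,3$. We put $I_0=\mathrm{Id}$ and
$\omega_r(X,Y)=g(I_rX,Y)$, so that $\omega_0=g$.
\item $\qi_1,\qi_2,\qi_3$ are the imaginary quaternion units, and ${}^*$ is the
conjugate transpose.
\item For matrix valued 1-forms,
$(\beta\wedge\beta')(A,B)=\beta(A)\beta'(B)-\beta(B)\beta'(A)$. The product of a
1-form and a 2-form is a cyclic sum of three terms. For forms of degrees $p,p'$
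we have $(\beta\wedge\beta')^*=(-1)^{pp'}\beta'^*\wedge\beta^*$.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}\label{s:review}

Let $M$ be a qc manifold with a fixed positive definite metric $g$ on $H$. Thus,
locally,
\[
H=\ker\eta,\qquad d\eta_s(X,Y)=2\omega_s(X,Y),\qquad
I_s^2=-\mathrm{Id},\qquad I_iI_j=-I_jI_i=I_k .
\]
The Reeb vector fields $\xi_1,\xi_2,\xi_3$ are defined by
$\eta_s(\xi_t)=\delta_{st}$ and $d\eta_s(\xi_t,X)=-d\eta_t(\xi_s,X)$. They always
exist if $n>1$ \cite{Biq}. If $n=1$, their existence is a qc conformally
invariant condition \cite{D} which, as in \cite{IV}, is part of the definition of
a qc structure. They span a complement $V$ of $H$. We write $sp(1)$ for the span
of the $I_s$, and $sp(n)$ for the skew-symmetric endomorphisms of $H$ commuting
with all $I_s$.

\begin{thrm}[\cite{Biq,D}; see also {\cite[Section 2]{DIM}}]\label{t:biq}
There is a unique linear connection $\nabla$ on $M$, with torsion $T$, such that
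\begin{enumerate}[i)]
\item $\nabla$ preserves $H$, $V$, $g$, $sp(1)$ and the isomorphism
$V\to sp(1)$, $\xi_s\mapsto I_s$;
\item $T(X,Y)=-[X,Y]_V=2\sum_s\omega_s(X,Y)\xi_s$;
\item for $\xi\in V$, the map $T_\xi=T(\xi,\cdot)$ sends $H$ to $H$ and is
orthogonal to $sp(n)\oplus sp(1)$.
\end{enumerate}
\end{thrm}

This is the Biquard connection. We denote its curvature by
$R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ and put
\[
R(X,Y,Z,U)=g(R(X,Y)Z,U),\qquad Scal=\sum_{b}R(e_b,e_a,e_a,e_b),\qquad
S=\frac{Scal}{8n(n+2)} .
\]

\subsection{The torsion}
An endomorphism $N$ of $H$ is the sum of a part commuting with all $I_s$ and of
the three parts
\begin{equation}\label{e:proj}
N^{(i)}=\tfrac14\bigl(N-I_iNI_i+I_jNI_j+I_kNI_k\bigr).
\end{equation}
The part $N^{(i)}$ commutes with $I_i$ and anticommutes with $I_j$ and $I_k$. We
say that it has type $(i)$.

\begin{prop}[\cite{Biq,D,IMV}]\label{p:tor}
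For all $n\ge1$ we have $T_{\xi_s}=T^0_{\xi_s}+I_su$, where $u$ is symmetric,
traceless and commutes with all $I_t$, while the $T^0_{\xi_s}$ are symmetric and
satisfy
\begin{equation}\label{e:biqrel}
T^0_{\xi_i}I_i=-I_iT^0_{\xi_i},\qquad
I_i(T^0_{\xi_i})^{(j)}=I_j(T^0_{\xi_j})^{(i)} .
\end{equation}
Moreover,
\begin{equation}\label{e:torv}
T(\xi_i,\xi_j)=-S\xi_k-[\xi_i,\xi_j]_H .
\end{equation}
\end{prop}

Following \cite{IMV} and \cite{IV}, define the symmetric endomorphisms
\begin{equation}\label{e:L}
T^0=\sum_sT^0_{\xi_s}I_s,\qquad L=\tfrac12T^0+u+\tfrac S4\,\mathrm{Id}.
\end{equation}
We identify an endomorphism $N$ with the bilinear form $N(X,Y)=g(NX,Y)$. The next
lemma is a convenient form of \eqref{e:biqrel}; compare
\cite[Proposition 2.3]{IV}.

\begin{lemma}\label{l:P}
Let $P_i=L^{(i)}$. Then $I_iP_i\in sp(n)$, $\operatorname{tr}L=nS$, and
\begin{equation}\label{e:TL}
T_{\xi_i}+I_iP_i=I_i\bigl(L-\tfrac S4\,\mathrm{Id}\bigr).
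\end{equation}
\end{lemma}

\begin{proof}
The endomorphism $N_i=T^0_{\xi_i}I_i=-I_iT^0_{\xi_i}$ is symmetric and
anticommutes with $I_i$. Hence it is traceless, which gives
$\operatorname{tr}L=nS$, and $N_i=N_i^{(j)}+N_i^{(k)}$. Multiplication by $I_i$
exchanges the types $(j)$ and $(k)$, so \eqref{e:biqrel} says that
$N_i^{(k)}=N_j^{(k)}$. By \eqref{e:L} this common value is $P_k$. Therefore
$T_{\xi_i}=I_i(P_j+P_k+u)$ and $L=P_1+P_2+P_3+u+\frac S4\mathrm{Id}$, which
proves \eqref{e:TL}. Since $P_i$ is symmetric and of type $(i)$, the product
$I_iP_i$ is skew-symmetric and commutes with all $I_s$.
\end{proof}

\subsection{The structure equations}
From now on we work near a given point. The rule $X\qi_s=-I_sX$ makes $H$ a right
$\mathbb H$-module. Choose an $\mathbb H$-linear isometric trivialization of $H$.
We use it to regard horizontal vectors as columns in $\Hn$, and elements of
$sp(n)$ as skew-Hermitian matrices. Then
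\begin{equation}\label{e:herm}
X^*Y=g(X,Y)-\sum_s\omega_s(X,Y)\qi_s,\qquad
XY^*Z=\sum_r\omega_r(Y,Z)I_rX .
\end{equation}
Let $\theta$ be the $\Hn$-valued 1-form given by the projection to $H$ along $V$,
and regard $\eta=\sum_s\eta_s\qi_s$ as an $\ImH$-valued 1-form. By
Theorem~\ref{t:biq}~i) there are 1-forms $\gamma$ and $\alpha$, with values in
$sp(n)$ and $\ImH$, such that
\begin{align*}
\theta(\nabla_AB)&=A\,\theta(B)+\gamma(A)\theta(B)-\theta(B)\alpha(A),\\
\eta(\nabla_AB)&=A\,\eta(B)+\alpha(A)\eta(B)-\eta(B)\alpha(A).
\end{align*}
The torsion and the curvature are therefore given by
\begin{gather}
\theta\circ T=d\theta+\gamma\wedge\theta+\theta\wedge\alpha,\qquad
\eta\circ T=d\eta+\alpha\wedge\eta+\eta\wedge\alpha,\label{e:strT}\\
R(A,B)Z=(d\gamma+\gamma\wedge\gamma)(A,B)\,Z
-Z\,(d\alpha+\alpha\wedge\alpha)(A,B).\label{e:strR}
\end{gather}

\subsection{The quaternionic Heisenberg group}\label{ss:heis}
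The points of $\QH$ are the pairs $(q,w)$, where $q$ is a row of $n$ quaternions
and $w\in\ImH$. The standard qc structure is given by
\begin{equation}\label{e:Theta}
\tilde\Theta=\tfrac12\,(dw-q\,dq^*+dq\,q^*).
\end{equation}
With $\eta=\tilde\Theta$ and $\theta=dq^*$ we have $d\theta=0$ and
$d\eta=-\theta^*\wedge\theta$. By \eqref{e:herm} and \eqref{e:strT}, the
connection with $\gamma=0$ and $\alpha=0$ has the properties in
Theorem~\ref{t:biq}. Hence $R=0$ and $L=0$ on $\QH$.

\section{The curvature matrix and the Bianchi identities}\label{s:bianchi}

Call a form \emph{vertical} if it vanishes as soon as one of its arguments is
horizontal. We need three pointwise facts about multiplication by $\eta$.

\begin{lemma}\label{l:eta}
For $\mathbb H$-valued forms the following hold.
\begin{enumerate}[a)]
\item The map $\beta\mapsto\beta\wedge\eta$ is a bijection from vertical 1-forms
to vertical 2-forms.
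\item A 2-form $\kappa$ with $\kappa\wedge\eta=0$ is vertical.
\item If $\kappa$ is a 2-form and $\eta\wedge\kappa$ is real, then
$\kappa=\chi\wedge\eta$ for a unique $\ImH$-valued 1-form $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Suppose that $\beta\wedge\eta=0$ and let $b_s=\beta(\xi_s)$. Then
$b_i\qi_j=b_j\qi_i$, that is, $b_j=b_i\qi_k$. So $b_1=b_1\qi_3\qi_1\qi_2=-b_1$,
and $\beta=0$. Both spaces have real dimension $12$.

b) Evaluation on $(X,Y,\xi_1)$ gives $\kappa(X,Y)=0$. Thus $X\lrcorner\kappa$ is
vertical, and $(X\lrcorner\kappa)\wedge\eta=0$. Now apply a).

c) The three quaternions $\qi_s\kappa(X,Y)=(\eta\wedge\kappa)(\xi_s,X,Y)$ are
real, so $\kappa(X,Y)=0$. Thus $\beta=X\lrcorner\kappa$ is a vertical 1-form for
which $\eta\wedge\beta$ is real. By the conjugate of a), the forms with this
property make up a space of dimension three. The forms $b\eta$ with $b\in\ImH$
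have the property, so there are no others. Hence
$X\lrcorner\kappa=\chi(X)\eta$ for a unique linear map $\chi:H\to\ImH$. By a),
$\chi$ has a unique $\mathbb H$-valued extension to $TM$ with
$\kappa=\chi\wedge\eta$. Finally, $\eta\wedge\operatorname{Im}\chi\wedge\eta$
equals its conjugate, so
\[
0=\operatorname{Im}\,(\eta\wedge\chi\wedge\eta)(\xi_1,\xi_2,\xi_3)
=-2\sum_s\operatorname{Re}\chi(\xi_s)\,\qi_s .
\]
This shows that $\chi$ is imaginary.
\end{proof}

Equip $\mathbb H\oplus\Hn\oplus\mathbb H$ with the Hermitian form
\[
\langle x,y\rangle=x_2^*y_2-\bar x_1y_3-\bar x_3y_1 .
\]
Its isometry group is $Sp(n+1,1)$. The Lie algebra $sp(n+1,1)$ consists of the
block matrices
\begin{equation}\label{e:phi}
\phi=\begin{pmatrix}\sigma&\zeta^*&\psi\\ \theta&\Gamma&\zeta\\
\eta&\theta^*&-\bar\sigma\end{pmatrix},\qquad
\sigma\in\mathbb H,\quad \theta,\zeta\in\Hn,\quad \eta,\psi\in\ImH,\quad
\Gamma\in sp(n).
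\end{equation}
We let the entries be 1-forms, with $\theta$ and $\eta$ as above and
\begin{equation}\label{e:entries}
\sigma=\alpha+\tfrac S4\,\eta,\qquad \Gamma=\gamma+\sum_s\eta_s\,I_sP_s,\qquad
\zeta(X)=-LX .
\end{equation}
It remains to choose $\zeta_{|V}$ and $\psi$. For any choice, the curvature
$\Omega=d\phi+\phi\wedge\phi$ takes values in $sp(n+1,1)$ and satisfies the
Bianchi identity
\begin{equation}\label{e:bianchi}
d\Omega=\Omega\wedge\phi-\phi\wedge\Omega .
\end{equation}

\begin{prop}\label{p:phi}
There is a unique choice of $\zeta_{|V}$ and $\psi$ for which the first column of
$\Omega$ vanishes.
\end{prop}

\begin{proof}
By \eqref{e:strT} and \eqref{e:entries}, the entries of the first column are
\begin{align}
\Omega_{31}&=\eta\circ T+\theta^*\wedge\theta+\tfrac S2\,\eta\wedge\eta,\notag\\
\Omega_{21}&=\theta\circ T+\sum_s\eta_s\wedge I_sP_s\theta
+\bigl(\zeta+\tfrac S4\theta\bigr)\wedge\eta,\notag\\
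\Omega_{11}&=d\sigma+\sigma\wedge\sigma+\zeta^*\wedge\theta+\psi\wedge\eta.
\label{e:O11}
\end{align}
We have $(\theta^*\wedge\theta)(X,Y)=-2\sum_s\omega_s(X,Y)\qi_s$ and
$(\eta\wedge\eta)(\xi_i,\xi_j)=2\qi_k$. So $\Omega_{31}=0$ by
Theorem~\ref{t:biq}~ii), iii) and \eqref{e:torv}.

Next, $\Omega_{21}(X,Y)=0$ because $T(X,Y)\in V$, and \eqref{e:TL} gives
\[
\Omega_{21}(\xi_s,X)=T_{\xi_s}X+I_sP_sX-I_s\bigl(LX-\tfrac S4X\bigr)=0 .
\]
Thus $\Omega_{21}$ is vertical. By Lemma~\ref{l:eta}~a), applied to each of the
$n$ components, exactly one choice of $\zeta_{|V}$ makes it zero.

Now $\Omega_{32}=\Omega_{21}^*=0$ and $\Omega_{33}=-\overline{\Omega_{11}}$.
Hence the $(3,1)$ entry of \eqref{e:bianchi} reads
\[
0=-\overline{\Omega_{11}}\wedge\eta-\eta\wedge\Omega_{11}
=\overline{\eta\wedge\Omega_{11}}-\eta\wedge\Omega_{11}.
\]
By Lemma~\ref{l:eta}~c) and \eqref{e:O11}, exactly one choice of $\psi$ makes
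$\Omega_{11}$ zero. Both choices are smooth, since they solve linear systems with
constant coefficients in the coframe $(\theta,\eta)$.
\end{proof}

We fix this choice and write
\[
\Omega=\begin{pmatrix}0&\cF^*&\cG\\0&\cW&\cF\\0&0&0\end{pmatrix},\qquad
d^\Gamma\cW=d\cW+\Gamma\wedge\cW-\cW\wedge\Gamma .
\]
Let $\vartheta$ be the first column of $\phi$. The first column of
\eqref{e:bianchi} is $\Omega\wedge\vartheta=0$, that is,
\begin{equation}\label{e:b1}
\cW\wedge\theta+\cF\wedge\eta=0,\qquad \cF^*\wedge\theta+\cG\wedge\eta=0 .
\end{equation}
The $(2,2)$ entry of \eqref{e:bianchi} is
\begin{equation}\label{e:b2}
d^\Gamma\cW=\cF\wedge\theta^*-\theta\wedge\cF^* .
\end{equation}
These play the roles of the first and the second Bianchi identity for the real
tensor
\[
K(A,B,C,D)=\operatorname{Re}\,
\bigl\langle\Omega(A,B)\vartheta(C),\vartheta(D)\bigr\rangle .
\]
Directly from the definition,
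\begin{equation}\label{e:K}
K(A,B,X,Y)=g\bigl(\cW(A,B)X,Y\bigr),\qquad
K(A,B,\xi_s,Y)=g\bigl(\cF(A,B)\qi_s,Y\bigr).
\end{equation}

\begin{thrm}\label{t:bianchi}
On every qc manifold the following hold.
\begin{enumerate}[a)]
\item The tensor $K$ has all the algebraic symmetries of a Riemannian curvature
tensor. Moreover,
\begin{equation}\label{e:hk}
K(A,B,I_sX,I_sY)=K(A,B,X,Y),\qquad K(e_a,I_se_a,A,B)=0 .
\end{equation}
\item For every tangent vector $A$,
\begin{equation}\label{e:key}
(d^\Gamma\cW)(A,e_a,I_se_a)=-8\,\cW(\xi_s,A).
\end{equation}
\end{enumerate}
\end{thrm}

\begin{proof}
a) The tensor $K$ is skew in $A,B$. It is skew in $C,D$ because $\Omega$ takes
values in $sp(n+1,1)$. Its cyclic sum over $A,B,C$ vanishes because
$\Omega\wedge\vartheta=0$. As in Riemannian geometry, these three properties
imply $K(A,B,C,D)=K(C,D,A,B)$, and then the cyclic sum over the last three
arguments vanishes too. The first identity in \eqref{e:hk} holds since
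$\cW(A,B)\in sp(n)$. For $t\ne s$ it gives
\[
K(A,B,e_a,I_se_a)=-K(A,B,I_te_a,I_sI_te_a)=-K(A,B,e_a,I_se_a),
\]
and the second identity follows by the pair symmetry.

b) By \eqref{e:b2}, the left-hand side of \eqref{e:key} is $\Lambda-\Lambda^*$,
where
\[
\Lambda=\cF(A,e_a)(I_se_a)^*+\cF(e_a,I_se_a)\,\theta(A)^*+\cF(I_se_a,A)\,e_a^* .
\]
The middle term is zero by \eqref{e:K} and \eqref{e:hk}. The last term equals the
first, as we see on replacing $e_a$ by $I_se_a$. Since
$(I_se_a)^*=\qi_se_a^*$, we obtain $\Lambda=2\,\cF(A,e_a)\qi_s\,e_a^*$. Then
\eqref{e:herm} and \eqref{e:K} give
\[
g(\Lambda Y,Z)=2\sum_r g(I_re_a,Y)\,g\bigl(I_r(\cF(A,e_a)\qi_s),Z\bigr)
=2\sum_rK(A,I_rY,\xi_s,I_rZ).
\]
Using the cyclic identity in the last three arguments and then \eqref{e:hk}, we
conclude that
\begin{align*}
g\bigl((\Lambda-\Lambda^*)Y,Z\bigr)
&=2\sum_r\bigl[K(A,I_rY,\xi_s,I_rZ)-K(A,I_rZ,\xi_s,I_rY)\bigr]\\
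&=2\sum_rK(A,\xi_s,I_rY,I_rZ)=8K(A,\xi_s,Y,Z).
\end{align*}
By \eqref{e:K}, this is \eqref{e:key}.
\end{proof}

\section{The qc conformal curvature. Proof of Theorem~\ref{main1}}\label{s:inv}

\subsection{The qc conformal curvature}
For bilinear forms $b,c$ on $H$, not necessarily symmetric, let
\begin{multline*}
(b\owedge c)(X,Y,Z,U)=b(X,Z)c(Y,U)+b(Y,U)c(X,Z)\\
-b(Y,Z)c(X,U)-b(X,U)c(Y,Z).
\end{multline*}

\begin{dfn}[\cite{IV}]\label{d:W}
The qc conformal curvature is the $(1,3)$ tensor on $H$ given by
$g(W^{qc}(X,Y)Z,U)=WR(X,Y,Z,U)$, where
\begin{equation}\label{e:WR}
\begin{aligned}
WR&(X,Y,Z,U)=R(X,Y,Z,U)+\sum_r(\omega_r\owedge I_rL)(X,Y,Z,U)\\
&-\sum_s\omega_s(Z,U)\bigl[L(X,I_sY)-L(I_sX,Y)\bigr]
+\frac{\operatorname{tr}L}{2n}\sum_s\omega_s(X,Y)\omega_s(Z,U)\\
&-\frac12\sum_{(i,j,k)}\omega_i(X,Y)
\bigl[L(Z,I_iU)-L(I_iZ,U)+L(I_jZ,I_kU)-L(I_kZ,I_jU)\bigr].
\end{aligned}
\end{equation}
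\end{dfn}

\begin{prop}\label{p:WK}
The tensor $WR$ is the restriction of $K$ to $H$. Equivalently,
$W^{qc}(X,Y)=\cW(X,Y)$.
\end{prop}

\begin{proof}
We have $\cW=d\Gamma+\Gamma\wedge\Gamma+\theta\wedge\zeta^*+\zeta\wedge\theta^*$.
Subtract $Z\,\Omega_{11}(X,Y)=0$ from $\cW(X,Y)Z$, and insert \eqref{e:entries},
\eqref{e:O11} and \eqref{e:strR}. Since $\eta_s=0$ and $d\eta_s=2\omega_s$ on
$H$, the result is
\begin{align*}
\cW(X,Y)Z={}&R(X,Y)Z+\bigl[(LY)X^*+Y(LX)^*-(LX)Y^*-X(LY)^*\bigr]Z\\
&+Z\bigl[(LX)^*Y-(LY)^*X\bigr]+\frac S2\sum_s\omega_s(X,Y)I_sZ\\
&+2\sum_s\omega_s(X,Y)I_sP_sZ .
\end{align*}
Take the scalar product with $U$. The five terms become, in the same order, the
five terms of \eqref{e:WR}. For the second and third this is \eqref{e:herm}
together with the symmetry of $L$. For the fourth it is $\operatorname{tr}L=nS$.
For the fifth it is the identity $4I_iP_i=I_iL+LI_i+I_kLI_j-I_jLI_k$, which
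follows from \eqref{e:proj}.
\end{proof}

Call a covariant tensor on $H$ a \emph{trace term} if it is a sum of products,
each consisting of some $\omega_r$, $0\le r\le3$, evaluated on two of the
arguments and of a tensor in the other arguments. A tensor is orthogonal to all
trace terms exactly when all its contractions with the $\omega_r$ vanish. It is
then called \emph{completely trace-free}. The next statement contains
\cite[Proposition 4.1]{IV}.

\begin{cor}\label{c:proj}
The tensor $WR$ is the orthogonal projection of $R_{|H}$ to the space of
completely trace-free tensors.
\end{cor}

\begin{proof}
By \eqref{e:WR}, $WR-R_{|H}$ is a trace term. It remains to show that $K_{|H}$ is
completely trace-free. The contractions over the first or the last pair of
arguments vanish by Theorem~\ref{t:bianchi}~a). All others are, up to sign, of
the form $K(X,e_a,I_re_a,Y)$. The cyclic identity and \eqref{e:hk} give
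\begin{gather*}
2K(X,e_a,I_se_a,Y)=K(X,e_a,I_se_a,Y)+K(I_se_a,X,e_a,Y)=-K(e_a,I_se_a,X,Y)=0,\\
K(X,e_a,e_a,Y)=K(X,e_a,I_1e_a,I_1Y)=0 .\qedhere
\end{gather*}
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Let $\bar\eta=\mu\Psi\eta$. In this subsection a bar marks the objects belonging
to $\bar\eta$. We have $\bar g=\mu g$, and the $\bar\omega_s$ have the same span
as the $\omega_s$. So the two structures have the same trace terms and the same
completely trace-free tensors. By Corollary~\ref{c:proj}, it suffices to show
that $g(\bar R(X,Y)Z-R(X,Y)Z,U)$ is a trace term.

Both Biquard connections preserve $H$. Put $\Delta_AY=\bar\nabla_AY-\nabla_AY$
and $\Delta(X,Y,Z)=g(\Delta_XY,Z)$. By Theorem~\ref{t:biq}~i) and ii), the tensors
\begin{align*}
b(X,Y,Z)&:=\Delta(X,Y,Z)+\Delta(X,Z,Y)=\mu^{-1}d\mu(X)\,g(Y,Z),\\
c(X,Y,Z)&:=\Delta(X,Y,Z)-\Delta(Y,X,Z)=g\bigl(\bar T(X,Y)-T(X,Y),Z\bigr)
\end{align*}
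are trace terms. Hence so is
\begin{multline*}
2\Delta(X,Y,Z)=b(X,Y,Z)+b(Y,Z,X)-b(Z,X,Y)\\+c(X,Y,Z)-c(Y,Z,X)+c(Z,X,Y).
\end{multline*}
The curvatures of the two connections on $H$ are related by
\[
\bar R(X,Y)-R(X,Y)=(\nabla_X\Delta)_Y-(\nabla_Y\Delta)_X+\Delta_{T(X,Y)}
+[\Delta_X,\Delta_Y].
\]
The first two summands give trace terms because the span of the $\omega_r$ is
$\nabla$-parallel. The third is $2\sum_s\omega_s(X,Y)\Delta_{\xi_s}$. For the
last one, expand $g(\Delta_X\Delta_YZ,U)=\Delta(Y,Z,e_a)\Delta(X,e_a,U)$. Each of
the resulting products contains two factors $\omega_r$ and $\omega_{r'}$. If one
of them does not involve $e_a$, the product is a trace term. If both do, they
contract to $\pm g(I_{r'}I_r\cdot,\cdot)$, which up to sign is again one of
$\omega_0,\dots,\omega_3$. This proves Theorem~\ref{main1}.\qed

\section{Local flatness. Proof of Theorem~\ref{main2}}\label{s:flat}

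On $\QH$ we have $R=0$ and $L=0$ by Section~\ref{ss:heis}, hence $W^{qc}=0$. By
Theorem~\ref{main1}, the same is true on every manifold which is locally qc
conformal to $\QH$.

Conversely, assume that $W^{qc}=0$. By Proposition~\ref{p:WK}, this means that
$\cW(X,Y)=0$. We show that $\Omega=0$ and then integrate $\phi$. In the first two
steps we evaluate the left-hand side of \eqref{e:key} with the formula
\begin{equation}\label{e:dW}
(d^\Gamma\cW)(A,B,C)=\sum_{(A,B,C)}\Bigl\{A\bigl(\cW(B,C)\bigr)
+[\Gamma(A),\cW(B,C)]-\cW([A,B],C)\Bigr\},
\end{equation}
where the sum is cyclic, and use that $[X,Y]_V=-2\sum_t\omega_t(X,Y)\xi_t$.

\subsection{Step 1. The mixed components of the central block}
Since $\cW$ vanishes on pairs of horizontal vectors, \eqref{e:dW} gives
\[
(d^\Gamma\cW)(X,Y,Z)=2\sum_{(X,Y,Z)}\sum_t\omega_t(X,Y)\,\cW(\xi_t,Z).
\]
Put $Y=e_a$ and $Z=I_se_a$. We have $\omega_t(e_a,I_se_a)=4n\delta_{st}$ and
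$\omega_t(X,e_a)I_se_a=\omega_t(I_se_a,X)e_a=I_sI_tX$. So \eqref{e:key} becomes
\[
(8n+8)\,\cW(\xi_s,X)=-4\sum_t\cW(\xi_t,I_sI_tX).
\]
At a given point, let $m$ be the maximum of $\|\cW(\xi_s,X)\|$ over all $s$ and
all unit vectors $X$. Then $(8n+8)m\le12m$. As $n\ge1$, we get $m=0$.

\subsection{Step 2. The vertical components of the central block}
Now $\cW$ is vertical, so for $\xi\in V$ formula \eqref{e:dW} gives
\[
(d^\Gamma\cW)(\xi,X,Y)=2\sum_t\omega_t(X,Y)\,\cW(\xi_t,\xi).
\]
Thus \eqref{e:key} becomes $(8n+8)\,\cW(\xi_s,\xi)=0$. Hence $\cW=0$.

\subsection{Step 3. The remaining blocks}
By \eqref{e:b1} we have $\cF\wedge\eta=0$, so $\cF$ is vertical by
Lemma~\ref{l:eta}~b). Let $v=\cF(\xi_s,\xi_t)$. Evaluating \eqref{e:b2} on
$(\xi_s,\xi_t,X)$, we find $vX^*=Xv^*$ for all $X$. The choice $X=v\qi_1$ gives
$v\qi_1v^*=0$, so $v=0$. Hence $\cF=0$.

Now \eqref{e:b1} gives $\cG\wedge\eta=0$, so $\cG$ is vertical. The $(2,3)$ entry
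of \eqref{e:bianchi} reduces to $\theta\wedge\cG=0$. Evaluating it on
$(X,\xi_s,\xi_t)$, we find $\cG=0$. We have shown that
$d\phi+\phi\wedge\phi=0$.

\subsection{Step 4. The map to the Heisenberg group}
Fix a point $p$. By the Frobenius theorem, a Lie algebra valued 1-form satisfying
the Maurer--Cartan equation is locally the pull-back of the Maurer--Cartan form
of the group, see \cite[Chapter 3]{Sh}. So near $p$ there is an
$Sp(n+1,1)$-valued function $E$ with $dE=E\phi$ and $E(p)=\mathrm{Id}$. Let
$\epsilon$ be the column with entries $1,0,0$, and put $f=E\epsilon$. Then
$df=E\vartheta$, so
\[
\langle f,f\rangle=\langle\epsilon,\epsilon\rangle=0,\qquad
\langle f,df\rangle=\langle\epsilon,\vartheta\rangle=-\eta .
\]
The first entry $\lambda$ of $f$ does not vanish near $p$. Since $f$ is null, we
can write
\[
f=\hat f\lambda,\qquad
\hat f=\begin{pmatrix}1\\q^*\\ \frac12(|q|^2+w)\end{pmatrix},
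\]
with a smooth map $\Phi=(q,w)$ into $\QH$. Comparing with \eqref{e:Theta}, we get
\[
\langle\hat f,d\hat f\rangle=q\,dq^*-\tfrac12\bigl(dq\,q^*+q\,dq^*+dw\bigr)
=-\Phi^*\tilde\Theta .
\]
As $\hat f$ is null, $\langle f,df\rangle=\bar\lambda\langle\hat f,d\hat
f\rangle\lambda$. Therefore
\[
\eta=\bar\lambda\,(\Phi^*\tilde\Theta)\,\lambda .
\]
The map $x\mapsto\bar\lambda x\lambda$ of $\ImH$ is $|\lambda|^2$ times a
rotation, so $\Phi^*\tilde\Theta=\mu\Psi\eta$ with $\mu=|\lambda|^{-2}$ and
$\Psi\in SO(3)$. At $p$ we have $f=\epsilon$ and $df=\vartheta$, which gives
$dq^*=\theta$ and $dw=2\eta$ at that point. Hence $\Phi$ restricts to a qc
conformal diffeomorphism from a neighborhood of $p$ onto an open subset of $\QH$.
This proves Theorem~\ref{main2}.\qed

\end{document}
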